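# A polynomial bound for forbidden induced subposets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a poset of height $h$ that embeds in the $d$-dimensional Boolean lattice $Q_d$. We prove that every family $\mathcal F\subseteq 2^{[n]}$ with no induced copy of $P$ has Lubell mass at most $132hd$. In particular, $|\mathcal F|\le 132|P|^2\binom{n}{\lfloor n/2\rfloor}$. The previous general bounds were exponential in $|P|$. We also show that $hd$ is the correct order, up to a factor $O(\log^2 d)$, for all $4\le h\le d+1$. Thus the optimal constant for $Q_d$ is $d^{2-o(1)}$.

## 1. Introduction

An *embedding* of a finite poset $P$ into a set family $\mathcal F$ is a map $\phi:P\to\mathcal F$ such that $u\le v$ if and only if $\phi(u)\subseteq\phi(v)$. If there is none, $\mathcal F$ is *$P$-free*. Let $\mathrm{La}^*(n,P)$ be the largest size of a $P$-free family in $2^{[n]}$. The *Lubell mass* of $\mathcal F\subseteq 2^{[n]}$ is
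$$\ell(\mathcal F)=\sum_{A\in\mathcal F}\binom n{|A|}^{-1}.$$
Define
$$C(P)=\sup_n\frac{\mathrm{La}^*(n,P)}{\binom n{\lfloor n/2\rfloor}},\qquad \Lambda(P)=\sup\{\ell(\mathcal F): n\ge1,\ \mathcal F\subseteq 2^{[n]}\text{ is $P$-free}\}.$$
Clearly $C(P)\le\Lambda(P)$.

The *height* $h(P)$ is the size of a largest chain in $P$. The *2-dimension* $\dim_2(P)$ is the least $d\ge1$ such that $P$ embeds into $Q_d=2^{[d]}$. Both are at most $|P|$. We write $\log$ for $\log_2$.

### Previous results

For non-induced copies, Erdős's extension of Sperner's theorem bounds the analogue of $C(P)$ by $|P|-1$. For induced copies, even the finiteness of $C(P)$ was a conjecture, due to Katona and to Lu and Milans. The best general upper bounds were the following.

- Lu and Milans [8] proved an $O(|P|)$ bound for posets of height two.
- Methuku and Pálvölgyi [11] proved that $C(P)<\infty$, and Méroueh [10] proved that $\Lambda(P)<\infty$. Their constants grow at least exponentially in $|P|$ in general.
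- Tomon [13] proved that $\mathrm{La}^*(n,P)\le |P|^{c_h}\binom n{\lfloor n/2\rfloor}$ for $P$ of height $h$ and $n>2|P|$, where $c_h=2^{O(h\log h)}$. He noted that it is not known whether the constant can be linear in $|P|$.

These results leave open whether $C(P)$ is bounded by a polynomial in $|P|$.

For lower bounds, the middle layers give $C(Q_d)\ge d$. Gajdzica, Hodor and Micek [5] recently proved that the two-colour poset Ramsey number of $Q_d$ is $\Omega((d/\log d)^{3/2})$. Taking the heavier colour class gives the same lower bound for $\Lambda(Q_d)$.

### New results

**Theorem 1.** For every nonempty finite poset $P$,
$$C(P)\le\Lambda(P)\le 132\,h(P)\dim_2(P)\le 132\,|P|^2 .$$

This settles the polynomial question. It also gives the linear bound raised by Tomon for every fixed height. In particular, the linear bound holds for almost all posets, since almost all have height three [7].

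For $4\le h\le d+1$, let $P_{h,d}\subseteq Q_d$ consist of the layers $0,1,d-1,d$ and the $h-4$ other layers closest to $d/2$, with ties broken arbitrarily. This poset has height $h$ and, by Lemma 6 below, 2-dimension $d$. Note that $P_{d+1,d}=Q_d$.

**Theorem 2.** Let $d$ be sufficiently large, let $4\le h\le d+1$, and put $K=10^{-6}hd/\log^2 d$.

1. If $d^4\le n\le 2^d$, then $\mathrm{La}^*(n,P_{h,d})\ge K\binom n{\lfloor n/2\rfloor}$.
2. For every $n\ge d^4$, some $P_{h,d}$-free family in $2^{[n]}$ has Lubell mass at least $K$.

In particular,
$$10^{-6}\frac{d^2}{\log^2 d}\le C(Q_d)\le\Lambda(Q_d)\le132\,d(d+1).$$

Let $R_k(P)$ be the least $n$ such that every $k$-colouring of $2^{[n]}$ has a colour class into which $P$ embeds. The Lubell masses of the colour classes sum to $n+1$, so Theorem 1 gives the following.

**Corollary 3.** $R_k(P)\le132\,k\,h(P)\dim_2(P)$. In particular, $R_k(Q_d)=O(kd^2)$.

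For comparison, iterating the product argument of [1, 6] gives $R_k(Q_d)\le(d+1)^k-1$. The bound from [10] is linear in $k$ but at least exponential in $d$.

### Method

We use the approach that Axenovich and Winter [2] developed for the Ramsey number of a fixed poset versus a large Boolean lattice. They split the ground set as $X\cup Y$ and consider *$X$-good* copies, in which the trace on $X$ records the poset element and the $Y$-part only has to be monotone. They find such copies by moving along an ordering of $Y$. They exclude them by randomly placing an obstruction for every $X$.

For Theorem 1 we choose both $X$ and the ordering of $Y$ at random. We give each level of $P$ its own block of $Y$, as in the product argument of Kierstead and Trotter [6] and Axenovich and Walzer [1]. The new step is to find usable blocks by counting shattered sets at all dyadic scales.

For Theorem 2 we obstruct every $X$ using sparse random linear equations. Labelling ground elements by vectors is also the basis of the construction of Ellis, Ivan and Leader [4], and random sets of density about $(\log d)/d$ also appear in [5].

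## 2. The upper bound

A family $\mathcal G$ *shatters* $X$ if every subset of $X$ equals $G\cap X$ for some $G\in\mathcal G$. We use two standard facts.

- **Pajor's lemma [12].** A family $\mathcal G$ of subsets of a finite set shatters at least $|\mathcal G|$ sets.
- **The Bollobás–Thomason inequality [3].** Suppose $\mathcal D\subseteq 2^T$ is closed under taking subsets, and let $q_j$ be the fraction of $j$-subsets of $T$ that lie in $\mathcal D$. Then $q_j\le q_d^{\,j/d}$ for $1\le d\le j\le|T|$. This is a consequence of the Kruskal–Katona theorem.

Fix a $P$-free family $\mathcal F\subseteq2^{[n]}$, and write $h=h(P)$ and $d=\dim_2(P)$. For $A\subseteq B\subseteq[n]$, put
$$\mathcal F[A,B]=\{F\setminus A: F\in\mathcal F,\ A\subseteq F\subseteq B\}.$$
When $|B\setminus A|\ge d$, call the interval $[A,B]$ *rich* if $\mathcal F[A,B]$ shatters at least half of the $d$-subsets of $B\setminus A$. Otherwise call it *poor*.

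Let $W_0\subset W_1\subset\dots\subset W_n$ be a uniformly random maximal chain in $2^{[n]}$. Then
$$\ell(\mathcal F)=\sum_{k=0}^n\Pr(W_k\in\mathcal F).$$

**Lemma 4 (few intervals are rich).** Suppose that $0\le a_1<b_1\le a_2<b_2\le\dots\le a_t<b_t\le n$ and that $b_i-a_i\ge d$ for all $i$. Then
$$\sum_{i=1}^t\Pr\big([W_{a_i},W_{b_i}]\text{ is rich}\big)\le2(h-1).$$

*Proof.* Choose a uniformly random $d$-set $X\subseteq[n]$ and a uniformly random ordering of $Y=[n]\setminus X$. Let $Y_m$ be the set of the first $m$ elements of $Y$, and put
$$A_i=Y_{a_i},\qquad B_i=X\cup Y_{b_i-d}.$$
Call $i$ *usable* if $\mathcal F[A_i,B_i]$ shatters $X$.

By symmetry, $(A_i,B_i)$ has the same distribution as $(W_{a_i},W_{b_i})$. Given $(A_i,B_i)$, the set $X$ is a uniform $d$-subset of $B_i\setminus A_i$. Hence
$$\Pr(i\text{ is usable})\ge\tfrac12\Pr\big([W_{a_i},W_{b_i}]\text{ is rich}\big).$$
It therefore suffices to show that there are never $h$ usable indices.

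Suppose that $i_1<\dots<i_h$ are usable. Fix an embedding $e:P\to2^X$. For $u\in P$, let $\operatorname{rk}(u)\in[h]$ be the size of a largest chain with top element $u$. With $i=i_{\operatorname{rk}(u)}$, choose $\phi(u)\in\mathcal F$ such that
$$A_i\subseteq\phi(u)\subseteq B_i\quad\text{and}\quad\phi(u)\cap X=e(u).$$

If $\phi(u)\subseteq\phi(v)$, then $e(u)\subseteq e(v)$, so $u\le v$. Conversely, let $u<v$. Then $e(u)\subseteq e(v)$, and the indices $i,i'$ used for $u,v$ satisfy $i<i'$. Thus
$$\phi(u)\cap Y\subseteq Y_{b_i-d}\subseteq Y_{a_{i'}}\subseteq\phi(v),$$
and so $\phi(u)\subseteq\phi(v)$. Hence $\phi$ embeds $P$ into $\mathcal F$, a contradiction. ∎

**Lemma 5 (poor intervals are sparse).** Let $[A,B]$ be poor, with $|B\setminus A|=2m$. Then the fraction $\theta$ of the middle layer of $[A,B]$ that lies in $\mathcal F$ is at most $2e^{-m/(4d)}$.

*Proof.* Put $T=B\setminus A$ and $\mathcal G=\mathcal F[A,B]$. Let $q_j$ be the fraction of $j$-subsets of $T$ shattered by $\mathcal G$. Subsets of shattered sets are shattered, and $q_d<1/2$. The Bollobás–Thomason inequality gives $q_j\le 2^{-j/d}$ for $j\ge d$. So $q_j\le2^{1-j/d}$ for all $j$.

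List $T$ in a uniformly random order as $x_1,\dots,x_m,x_1',\dots,x_m'$. For $I\subseteq[m]$, let
$$T_I=\{x_i:i\in I\}\cup\{x_i':i\notin I\},$$
and let $\mathcal H=\{I\subseteq[m]:T_I\in\mathcal G\}$. Each $T_I$ is a uniform $m$-subset of $T$, so $\mathbb E|\mathcal H|=2^m\theta$.

If $\mathcal H$ shatters $J\subseteq[m]$, then $\mathcal G$ shatters $\{x_i:i\in J\}$. For fixed $J$, the latter event has probability $q_{|J|}$. Pajor's lemma now gives
$$2^m\theta\le\sum_{J\subseteq[m]}q_{|J|}\le2\big(1+2^{-1/d}\big)^m.$$
Since $2^{-1/d}\le1-\frac1{2d}$, we obtain $\theta\le2(1-\frac1{4d})^m\le2e^{-m/(4d)}$. ∎

**Proof of Theorem 1.** Put $m(k)=\min(k,n-k)$. For $j\ge0$ with $2^jd\le m(k)$, define
$$I_j(k)=[W_{k-2^jd},\,W_{k+2^jd}],\qquad \rho_j(k)=\Pr(I_j(k)\text{ is rich}).$$
Set $\rho_j(k)=0$ when $2^jd>m(k)$. Applying Lemma 4 to each residue class of $k$ modulo $2^{j+1}d$ gives
$$\sum_k\rho_j(k)\le 2^j\cdot4d(h-1).\tag{1}$$

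We claim that for every $k$,
$$\Pr(W_k\in\mathcal F)\le\rho_0(k)+2\sum_{j\ge1}e^{-2^j/8}\rho_j(k)+2e^{-m(k)/(8d)}.\tag{2}$$
If $m(k)<d$, the last term exceeds $1$ and there is nothing to prove. Otherwise, let $J$ be the largest integer with $2^Jd\le m(k)$. At least one of the following events occurs:

- $I_0(k)$ is rich;
- for some $1\le j\le J$, the interval $I_{j-1}(k)$ is poor and $I_j(k)$ is rich;
- $I_J(k)$ is poor.

The first event has probability $\rho_0(k)$.

Given the endpoints of $I_{j-1}(k)$ and $I_j(k)$, the set $W_k$ is uniform in the middle layer of $I_{j-1}(k)$. By Lemma 5, the probability that the second event occurs for a given $j$ and that $W_k\in\mathcal F$ is at most $2e^{-2^j/8}\rho_j(k)$.

Likewise, the probability that the third event occurs and $W_k\in\mathcal F$ is at most $2e^{-2^J/4}\le2e^{-m(k)/(8d)}$. This proves (2).

Now sum (2) over $k$. We use (1) and the estimates
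$$\sum_{j\ge1}2^je^{-2^j/8}\le2\int_0^\infty e^{-x/8}\,dx=16,\qquad \sum_k 2e^{-m(k)/(8d)}\le4(1+8d)\le36d.$$
They give
$$\ell(\mathcal F)\le4d(h-1)(1+32)+36d\le132hd.\qquad∎$$

## 3. The lower bound

We first record the $X$-good normal form of [1, 2]. Its proof uses only the singletons and their complements.

**Lemma 6.** Let $\phi$ embed $P_{h,d}$ into $2^{[n]}$. Then $[d]$ can be identified with a $d$-set $X\subseteq[n]$ so that $\phi(T)\cap X=T$ for every $T\in P_{h,d}$.

*Proof.* For each $a\in[d]$, choose $x_a\in\phi(\{a\})\setminus\phi([d]\setminus\{a\})$. This is possible because $\phi$ is an embedding. By monotonicity, $x_a\in\phi(T)$ if and only if $a\in T$. In particular, the $x_a$ are distinct. Identify $a$ with $x_a$. ∎

From now on $d$ is sufficiently large. Set
$$M=d^{11},\quad s=\lceil12\log d\rceil,\quad r=s+2,\quad \varepsilon=\frac1{100},\quad\delta=\frac r{\varepsilon d},\quad L=\Big\lceil\frac{hd}{1200r^2}\Big\rceil .$$
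Then $r\le13\log d$ and $\delta<1$. Also $L=o(d^2)$ and $L/2\ge K$.

**Proposition 7.** For every $n\le2^d$ there is a random family $\mathcal F\subseteq2^{[n]}$ with the following properties.

1. Every set belongs to $\mathcal F$ with probability at least $1-1/d$.
2. In every outcome, every embedding $\phi:P_{h,d}\to\mathcal F$ satisfies $|\phi([d])|-|\phi(\varnothing)|\ge L$.

We will delete every set that satisfies one of $M$ sparse linear equations. To avoid the deleted sets, an $X$-good copy must keep acquiring elements outside $X$ from the supports of these equations. An averaging argument will show that it needs about $1/\delta$ such elements for every $r$ layers.

### 3.1. Choosing the equations

A *test* is a pair $\tau=(G,v)$ with $G\subseteq[n]$ and $v:G\to\mathbb F_2^s$. In a *random test*, each element lies in $G$ independently with probability $\delta$, and the vectors $v(x)$ are independent and uniform.

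Fix a $d$-set $X\subseteq[n]$ and an integer $j\in[d/4,3d/4]$, and put $p=j/d$. Given a test $\tau$, consider the following experiment. Choose independent uniform $\omega_x\in[0,1]$ for $x\in X$, and set
$$S=\{x\in X:\omega_x\le p\},\qquad R=\{x\in X\cap G:p<\omega_x\le p+\varepsilon\}.$$
Write $\Pr_\tau$ for probability in this experiment with $\tau$ fixed. Let $\mathcal E$ be the event that $|S|=j$ and $|R|=r$. Let $\mathcal E^*$ be the event that $\mathcal E$ holds and $v(R)$ spans $\mathbb F_2^s$.

Put $\kappa=\mathbb E_\tau\Pr_\tau(\mathcal E)$, where the expectation is over a random test. When the test is also random, the elements of $X$ independently fall into $S$, $R$ or neither, with probabilities $j/d$, $r/d$ and $1-(j+r)/d$. The count vector $(j,r,d-j-r)$ is a mode of this multinomial distribution. Hence
$$\kappa\ge\binom{d+2}2^{-1}\ge d^{-2}.\tag{3}$$

For $y\in[n]\setminus X$, define two functions on $2^X$:
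$$\alpha_{\tau,y}(T)=\mathbf 1_{y\in G}\Pr\nolimits_\tau(\mathcal E,\ S=T),\qquad
\beta_{\tau,y}(T)=\mathbf 1_{y\in G}\Pr\nolimits_\tau(\mathcal E,\ S\cup R=T).$$
Let $u_k$ be the uniform distribution on the $k$-subsets of $X$. The event $y\in G$ is independent of $G\cap X$, so symmetry gives
$$\mathbb E_\tau\alpha_{\tau,y}=\delta\kappa\,u_j,\qquad\mathbb E_\tau\beta_{\tau,y}=\delta\kappa\,u_{j+r}.\tag{4}$$

**Lemma 8.** For $n\le 2^d$ there are tests $\tau_1,\dots,\tau_M$ such that, for all $X,j,y$ as above,
$$\frac1M\sum_i\Pr\nolimits_{\tau_i}(\mathcal E^*)\ge\frac\kappa2\tag{5}$$
and
$$\Big\|\frac1M\sum_i\alpha_{\tau_i,y}-\delta\kappa u_j\Big\|_1\le d^{-4},\qquad
\Big\|\frac1M\sum_i\beta_{\tau_i,y}-\delta\kappa u_{j+r}\Big\|_1\le d^{-4}.\tag{6}$$

*Proof.* We use the bounded differences inequality [9]. Suppose a function of $M$ independent variables changes by at most $c$ when one variable changes. Then it exceeds its mean by $t$ or more with probability at most $\exp(-2t^2/(Mc^2))$, and the same bound holds below the mean.

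Choose $M$ independent random tests, and fix $X,j,y$.

A list of $r$ independent uniform vectors fails to span $\mathbb F_2^s$ with probability at most $2^{s-r}=1/4$, by a union bound over hyperplanes. So the left side of (5) has mean at least $3\kappa/4$. By (3), inequality (5) fails with probability at most $\exp(-M\kappa^2/8)\le\exp(-d^7/8)$.

For (6), let $\mu(T)=p^{|T|}(1-p)^{d-|T|}$. For fixed $\tau$, the set $S\cup R$ has a product distribution, with inclusion probability $p+\varepsilon$ on $X\cap G$ and $p$ on $X\setminus G$. The function $\beta_{\tau,y}$ is pointwise at most this distribution. Therefore
$$\sum_T\frac{\beta_{\tau,y}(T)^2}{\mu(T)}\le\Big(1+\frac{\varepsilon^2}{p(1-p)}\Big)^{|X\cap G|}\le(1+6\varepsilon^2)^{|X\cap G|}.$$
The expectation of the right side is $(1+6\delta\varepsilon^2)^d\le e^{6\varepsilon r}\le d^2$. By (4), Cauchy–Schwarz and the independence of the tests,
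$$\mathbb E\Big\|\frac1M\sum_i\beta_{\tau_i,y}-\delta\kappa u_{j+r}\Big\|_1
\le\Big(\frac1M\sum_T\frac{\operatorname{Var}\beta_{\tau,y}(T)}{\mu(T)}\Big)^{1/2}\le d^{-9/2}\le\frac{d^{-4}}2.$$
The same estimate holds for $\alpha$, because $\alpha_{\tau,y}\le\mu$ pointwise.

Changing one test changes either norm in (6) by at most $2/M$. So each inequality in (6) fails with probability at most $\exp(-Md^{-8}/8)=\exp(-d^3/8)$.

There are at most $d\,n^{d+1}\le d\,2^{d^2+d}$ triples $(X,j,y)$. A union bound completes the proof. ∎

### 3.2. Proof of Proposition 7

Fix tests $\tau_i=(G_i,v_i)$ as in Lemma 8, and put
$$\sigma_i(A)=\sum_{x\in A\cap G_i}v_i(x).$$
Choose $b_1,\dots,b_M\in\mathbb F_2^s$ uniformly at random, and let
$$\mathcal F=\{A\subseteq[n]:\sigma_i(A)\ne b_i\text{ for all }i\}.$$
A given set is excluded with probability at most $M2^{-s}\le1/d$. This proves property 1.

For property 2, fix the $b_i$ and an embedding $\phi:P_{h,d}\to\mathcal F$. Take $X$ from Lemma 6, and put $Z=\phi(X)\setminus(X\cup\phi(\varnothing))$. Then
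$$|\phi(X)|-|\phi(\varnothing)|=d+|Z|.$$
Let $t=\lfloor h/(3r)\rfloor$. We will prove that
$$|Z|\ge\frac t{4\delta}.\tag{7}$$
This suffices. Indeed, $d\ge1/(4\delta)$, so (7) gives
$$d+|Z|\ge\frac{t+1}{4\delta}\ge\frac{hd}{1200r^2},$$
and the left side is an integer.

We may assume that $t\ge1$, so $h\ge3r$. The poset $P_{h,d}$ then contains at least $\min(h-4,\lfloor d/2\rfloor)\ge h/3+1$ consecutive layers with indices in $[d/4,3d/4]$. Choose $j_0$ so that these include all the layers $j_0,j_0+1,\dots,j_0+tr$. Fix $j\in\{j_0,j_0+r,\dots,j_0+(t-1)r\}$, and run the experiment of Section 3.1 with $X$, $j$ and $\tau_i$.

**Claim.** If $\mathcal E^*$ occurs, then $\phi(S\cup R)\setminus\phi(S)$ contains an element of $G_i\cap Z$.

Suppose not. For every $U\subseteq R$, the set $S\cup U$ belongs to $P_{h,d}$, and
$$\phi(S)\subseteq\phi(S\cup U)\subseteq\phi(S\cup R).$$
The difference $\phi(S\cup U)\setminus\phi(S)$ consists of $U$ and some elements of $Z$. By assumption, none of the latter lies in $G_i$. Since $U\subseteq G_i$, it follows that
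$$\sigma_i(\phi(S\cup U))=\sigma_i(\phi(S))+\sum_{x\in U}v_i(x).$$
As $v_i(R)$ spans $\mathbb F_2^s$, some $U$ makes this equal to $b_i$. Then $\phi(S\cup U)\notin\mathcal F$, a contradiction. This proves the claim.

By the claim and the monotonicity of $\phi$, on the event $\mathcal E$ we have
$$\mathbf 1_{\mathcal E^*}\le\sum_{y\in Z}\mathbf 1_{y\in G_i}\big(\mathbf 1_{y\in\phi(S\cup R)}-\mathbf 1_{y\in\phi(S)}\big).$$
Let $g_y(k)$ be the fraction of $k$-sets $T\subseteq X$ with $y\in\phi(T)$. Integrate the last inequality over $\mathcal E$ with respect to $\Pr_{\tau_i}$, and average over $i$. By (5) and (6),
$$\frac\kappa2\le\sum_{y\in Z}\Big(\delta\kappa\big(g_y(j+r)-g_y(j)\big)+2d^{-4}\Big).$$
By (3) and the definition of $\delta$, we have $2d^{-4}/(\delta\kappa)\le1/d$. Hence
$$\frac1{2\delta}\le\sum_{y\in Z}\Big(g_y(j+r)-g_y(j)+\frac1d\Big).$$
Sum this over the $t\le d$ values of $j$. For each $y$ the differences telescope to at most $1$. So $t/(2\delta)\le2|Z|$, which is (7). ∎

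### 3.3. Proof of Theorem 2

By Proposition 7, the part of $\mathcal F$ in any $L$ consecutive layers is $P_{h,d}$-free.

*Part 1.* Take the $L$ middle layers. Since $n\ge d^4$, we have $L=o(\sqrt n)$ as $d\to\infty$. So each of these layers has size $(1-o(1))\binom n{\lfloor n/2\rfloor}$. The expected number of members of $\mathcal F$ in them is therefore at least
$$\frac L2\binom n{\lfloor n/2\rfloor}\ge K\binom n{\lfloor n/2\rfloor}.$$

*Part 2.* Apply Proposition 7 on the ground set $[d^4]$, and keep the layers $0,\dots,L-1$. Some outcome is a $P_{h,d}$-free family $\mathcal F_0$ with $\ell(\mathcal F_0)\ge(1-1/d)L$.

For $n\ge d^4$, choose a uniformly random map $\pi:[n]\to[d^4]$, and let
$$\mathcal F_1=\{A\subseteq[n]:\pi\text{ is injective on }A\text{ and }\pi(A)\in\mathcal F_0\}.$$
Any copy of $P_{h,d}$ in $\mathcal F_1$ has a top element, on which $\pi$ is injective. Then $\pi$ would map it to a copy in $\mathcal F_0$. So $\mathcal F_1$ is $P_{h,d}$-free.

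If $|A|<L$, then $\pi$ is injective on $A$ with probability at least $1-L^2/d^4$. Conditional on this, $\pi(A)$ is a uniform set of size $|A|$. Thus
$$\mathbb E\,\ell(\mathcal F_1)\ge(1-L^2/d^4)\,\ell(\mathcal F_0)\ge L/2\ge K.\qquad∎$$

## 4. Concluding remarks

**Bounded height.** The poset $P_{4,d}$ has $2d+2$ elements. By Lemma 6, any $d$ consecutive layers are $P_{4,d}$-free, so $C(P_{4,d})\ge d$. Together with Theorem 1, this shows that for each fixed $h\ge4$, the maximum of $C(P)$ over posets with at most $m$ elements and height at most $h$ is $\Theta(m)$.

**The two-colour Ramsey problem.** The exponent of $R_2(Q_d)$ is known to lie between $3/2$ and $2$ [5]. For $n\le10^{-6}d^2/\log^2d$, Proposition 7 gives a $Q_d$-free family containing a $1-1/d$ fraction of $2^{[n]}$. So the exponent $2$ cannot be lowered by an argument that uses only the density of the larger colour class.

**What remains open.** We do not decide whether $C(P)=O(|P|)$ when the height is unbounded. A factor $\log^2d$ separates Theorems 1 and 2. Finally, our lower bound on Lubell mass holds for all large $n$, but our lower bound on $\mathrm{La}^*(n,Q_d)$ is proved only for $d^4\le n\le2^d$.
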